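\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Rmax}{\mathcal{C}_{\mathrm{max}}}
\newcommand{\Ravg}{\mathcal{C}_{\mathrm{avg}}}
\newcommand{\Cmax}{C^{\mathrm{max}}}
\newcommand{\Cavg}{C^{\mathrm{avg}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Coincidence of the Maximal-Error and Average-Error Capacity Regions of Discrete Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
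\maketitle

\begin{abstract}
We ask when a two-user discrete memoryless multiple access channel with deterministic encoders has the same capacity region under the maximal and the average error criteria. We treat maximal error as a byzantine problem: one user picks its message after learning the other's, in a way that cannot be attributed to either of them. Under nondegeneracy conditions, we obtain a single-letter necessary and sufficient condition for the two criteria to agree. We then show that, for all finite alphabets and almost every channel, the two regions coincide if and only if time sharing is optimal. When there are at least as many output letters as input pairs, almost every channel also loses sum capacity under maximal error, unless one user alone attains it.
\end{abstract}

\section{Introduction}\label{sec:intro}
Devices that share an uplink often report on the same events, and a device may choose what to send after hearing its neighbour. A code designed for independent, uniformly distributed messages promises nothing in such situations. Does reliability for \emph{every} pair of messages cost rate?

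With one sender it does not, since the bad messages can be discarded. In a Multiple Access Channel (MAC), separate encoders cannot discard bad \emph{pairs}. Ahlswede~\cite{Ahlswede71} and Liao~\cite{Liao72} determined the average-error capacity region $\Ravg$. Dueck~\cite{Dueck78} found a deterministic MAC whose maximal-error region $\Rmax$ is strictly smaller, while Vanroose~\cite{Vanroose88} showed that the regions agree for the binary switching MAC. Outside particular families, little is known about $\Rmax$ (see \cite{AhlswedeC02,Kosut20}). We know of no earlier general test for whether $\Rmax=\Ravg$.

We obtain such a test. Our converse bears a resemblance to those of Sangwan, Bakshi, Dey and Prabhakaran~\cite{SangwanBDP21} for identifying a byzantine user. Their converses use attacks that either user could have mounted. The receiver cannot assign blame for such an attack, so it has to decode through it. Our decoder, adapted from theirs, keeps a candidate only if it explains away every rival pair of codewords. In our problem, an attack is a dependent choice of messages, and it is unattributable when each message remains uniform. The main difficulty is to build a harmful attack of this kind against an \emph{arbitrary} code, since the attacker must send a codeword and cannot act letter by letter.

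The answer involves a property of input distributions that we call \emph{balance} (Definition~\ref{def:balanced}). For a nondegenerate channel and unequal weights, the two weighted sum capacities agree exactly when some optimal input is balanced (Theorem~\ref{thm:main}). In particular, this characterizes $\Rmax=\Ravg$ for every binary-input MAC whose four output distributions are distinct. Balance turns out to be exceptional. For almost every channel, on any alphabets, the regions agree only when time sharing already achieves $\Ravg$ (Theorem~\ref{thm:generic}). Thus Dueck's phenomenon occurs for almost every channel on which simultaneous transmission is useful.

\paragraph*{Related works} Ahlswede and Cai~\cite{AhlswedeC02} determined the maximal-error list-code region of a class of deterministic MACs containing the examples of Dueck and Vanroose. For the binary adder channel, Urbanke and Li~\cite{UrbankeL98} and Austrin et al.~\cite{AustrinKKN18} excluded the corner points by counting correlated pairs of codewords; see \cite{Zhang26,Yu26} for recent bounds for that channel. Our converse also looks for correlated pairs, but uses no algebraic structure in the channel. A small dependence between the inputs costs entropy to second order and changes mutual information to first order. Noorzad, Effros and Langberg~\cite{NoorzadEL18} used this fact to the benefit of cooperating encoders, and we use it for the attacker. Decoders with conditional mutual information tests go back to Csisz\'ar and K\"orner~\cite{CsiszarK81} and Csisz\'ar and Narayan~\cite{CsiszarN88}. We also use the near independence of the output letters of good codes~\cite{ShamaiV97}, the continuity of entropy under coupling as in Polyanskiy and Wu~\cite{PolyanskiyW16}, and conditioning on a random set of coordinates in the spirit of Montanari~\cite{Montanari08}.

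\section{System Model}\label{sec:model}
\paragraph*{Notation} Logarithms are natural, and bold letters denote vectors. We write $\|\cdot\|$ for the $\ell_1$ norm, $|\cdot|$ for the Euclidean norm, and $[t]^+=\max\{t,0\}$. We use $D(p\|q)=\sum_zp(z)\log(p(z)/q(z))$ even when $q$ is not normalized. For a random vector $\bm V$, let $\tau(\bm V)=\sum_iH(V_i)-H(\bm V)$. This is the divergence of its law from the product of its marginals. The conditional version $\tau(\bm V|\bm Y)$ is defined with conditional entropies.

A MAC $W$ has finite input alphabets $\cX$ (user $\A$) and $\cY$ (user $\B$) and a finite output alphabet $\cZ$. Its \emph{rows} are the distributions $W_{xy}=W(\cdot|x,y)$. It has \emph{distinct rows} if $(x,y)\mapsto W_{xy}$ is injective. Its \emph{transpose} is obtained by exchanging the users.

\begin{defn}[Codes and capacity regions]
An $(N_\A,N_\B,n)$ code consists of codewords $\bm x_1,\dots,\bm x_{N_\A}\in\cX^n$, codewords $\bm y_1,\dots,\bm y_{N_\B}\in\cY^n$, and a decoder $\phi$ on $\cZ^n$. The error probability of a message pair is
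\[
e(m_\A,m_\B)=W^n\big(\{\bm z:\phi(\bm z)\neq(m_\A,m_\B)\}\,\big|\,\bm x_{m_\A},\bm y_{m_\B}\big).
\]
The region $\Rmax$ (resp.\ $\Ravg$) is the closure of the set of limits of $\frac1n(\log N_\A,\log N_\B)$ along sequences of codes for which the maximum (resp.\ average) of $e$ tends to zero as $n\to\infty$.
\end{defn}

Both regions are compact, convex and closed under lowering a rate. Let $C_\A$ be the largest capacity of a channel $W(\cdot|\cdot,y)$, $y\in\cY$, and define $C_\B$ similarly. Time sharing between single-user codes gives
\[
\mathcal T:=\mathrm{conv}\{(0,0),(C_\A,0),(0,C_\B)\}\subseteq\Rmax\subseteq\Ravg.
\]
For $\lambda\in[0,1]$, let $\Cmax_\lambda$ and $\Cavg_\lambda$ be the maxima of $R_\A+\lambda R_\B$ over the two regions. The remaining weights are covered by the transpose. For a joint input distribution $\mu$, put
\[
F_\lambda(\mu)=(1-\lambda)I(X;Z|Y)+\lambda I(XY;Z).
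\]
By \cite{Ahlswede71,Liao72}, $\Cavg_\lambda$ is the maximum of $F_\lambda(P)$ over product inputs $P=P_\A\times P_\B$. We call the maximizers \emph{$\lambda$-optimal}.

\begin{defn}[Unattributable attack]
An \emph{unattributable attack} is a joint distribution of the messages $(M_\A,M_\B)$ under which each message is uniform.
\end{defn}

Such a distribution arises when $\A$ is honest and $\B$ draws its message conditionally on $M_\A$. It arises equally when $\B$ is honest and $\A$ draws its message conditionally on $M_\B$. A code with small maximal error withstands every such attack.

\section{Feasibility of average-error rates under maximal error}\label{sec:feasibility}
For a product input $P$, let $Q^P_y=\sum_xP_\A(x)W_{xy}$ and $Q^P=\sum_yP_\B(y)Q^P_y$. On $\supp P$, define
\[
g^P_0(x,y)=D(W_{xy}\|Q^P_y),\qquad g^P_1(x,y)=D(W_{xy}\|Q^P),\qquad g^P_\lambda=(1-\lambda)g^P_0+\lambda g^P_1.
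\]
Both $Q^P$ and $Q^P_y$ dominate $P(x,y)W_{xy}$, so
\begin{equation}\label{eq:gbound}
0\le g^P_\lambda(x,y)\le\log\frac1{P(x,y)}.
\end{equation}
Let $\mu$ be a joint input with $\supp\mu\subseteq\supp P$, output law $Q^\mu$, and output law $Q^\mu_y$ given $Y=y$. Expanding the divergences gives
\begin{equation}\label{eq:tangent}
\E_\mu g^P_\lambda=F_\lambda(\mu)+\Delta_\lambda(\mu,P),\quad\text{where}\quad
\Delta_\lambda(\mu,P)=(1-\lambda)\sum_y\mu(y)D(Q^\mu_y\|Q^P_y)+\lambda D(Q^\mu\|Q^P)\ge0.
\end{equation}

\begin{defn}\label{def:balanced}
A function on $\supp P$ is \emph{separable} if it has the form $a(x)+b(y)$. A product input $P$ is \emph{balanced} if $g^P_0$ and $g^P_1$ are both separable.
\end{defn}

By \eqref{eq:tangent}, $P$ is balanced exactly when no dependence that preserves its marginals changes $I(X;Z|Y)$ or $I(XY;Z)$ to first order. We also note that
\begin{equation}\label{eq:flat}
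\text{if $P$ is $\lambda$-optimal and $g_\lambda^P$ is separable, then $g^P_\lambda$ is constant on $\supp P$.}
\end{equation}
Indeed, if $P_\A$ or $P_\B$ is moved by $s$ within its support, then $\Delta_\lambda=O(s^2)$. Optimality forces the linear term in \eqref{eq:tangent} to vanish, so $a$ and $b$ are constant.

\begin{thm}\label{thm:main}
Let $0<\lambda<1$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that at least one of the following holds:
\begin{itemize}
\item[] {\rm(R1)} for each $y\in\cY$, the rows $W_{xy}$, $x\in\cX$, are linearly independent;
\item[] {\rm(R2)} for each $\lambda$-optimal $P$, the distributions $Q^P_y$, $y\in\supp P_\B$, are linearly independent.
\end{itemize}
If $\Cmax_\lambda=\Cavg_\lambda$, then some $\lambda$-optimal input is balanced.
\item Suppose that $W$ has distinct rows. If some $\lambda$-optimal input is balanced, then $\Cmax_\lambda=\Cavg_\lambda$.
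\end{enumerate}
\end{thm}

Appendix~\ref{app:main} contains the proof. The weighted sum capacities are continuous in the weights and determine the regions, which gives the following.

\begin{corollary}\label{cor:regions}
Let $W$ have distinct rows, and let $W$ and its transpose satisfy {\rm(R1)}. Then $\Rmax=\Ravg$ if and only if, for every $\lambda\in(0,1)$, both $W$ and its transpose have a balanced $\lambda$-optimal input.
\end{corollary}

For binary inputs, distinct rows imply (R1). When $|\cZ|\ge\max\{|\cX|,|\cY|\}$, almost every channel satisfies the hypotheses of the corollary. Condition (R2) will let us handle smaller output alphabets.

\begin{remark}
We do not compute $\Rmax$ when it differs from $\Ravg$, and our compactness argument gives no numerical bound on the gap. We make no claim that balance suffices for channels with repeated rows, where zero-error constraints can enter.
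\end{remark}

Here is an informal account of the attack behind part (i). If a code operates on the boundary of $\Ravg$, then a suitable noisy image $\bm V$ of one user's codeword, say that of $\B$, has almost independent letters. User $\B$ forges $\bm V$ one letter at a time, tilting each letter by a small amount $\rho$ in a direction that depends on the codeword of $\A$. The directions are arranged to be independent across letters, so the forgery has exactly the right law. User $\B$ then draws its message from the posterior given a random half of the forged letters, and this message is uniform. The attack lowers the joint entropy of the messages by at most $\rho^2n$. If no optimal input is balanced, it lowers one of the mutual informations by an amount of order $\rho n$, which contradicts Fano's inequality.

\section{Capacity region}
\subsection{Inner bound}
Let $\Pi(P_\A,P_\B)$ be the set of joint inputs with marginals $P_\A$ and $P_\B$.

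\begin{thm}[Achievable rates]\label{thm:inner}
If $W$ has distinct rows, then for all $P_\A$ and $P_\B$,
\[
\Big(\min_{\mu\in\Pi(P_\A,P_\B)}I(X;YZ),\ \min_{\mu\in\Pi(P_\A,P_\B)}I(Y;Z)\Big)\in\Rmax.
\]
\end{thm}

The decoder lists the codeword pairs that are consistent with the output, allowing any dependence between the two codewords. It then keeps a pair only if, given that pair, no listed pair carries appreciable further information about the output. The analysis is in Appendix~\ref{app:inner}.

\subsection{Converse for the sum rate}
At $\lambda=1$ only the sum-rate constraint need be tight, and we use a stronger rank condition.

\begin{thm}[Sum rate]\label{thm:sum}
Let all $|\cX||\cY|$ rows of $W$ be linearly independent. If $\Cmax_1=\Cavg_1$, then $D(W_{xy}\|Q^P)$ is constant on $\supp P$ for some $1$-optimal input $P$.
\end{thm}

This is proved together with Theorem~\ref{thm:main} in Appendix~\ref{app:main}.

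\subsection{Almost every channel}
Below, ``almost every'' refers to Lebesgue measure on the set of channels with the given alphabets.

\begin{thm}[Dichotomy]\label{thm:generic}
Fix finite alphabets $\cX,\cY,\cZ$.
\begin{enumerate}[label=(\roman*)]
\item Let $0<\lambda<1$, or let $\lambda=1$ and $|\cZ|\ge|\cX||\cY|$. For almost every $W$, we have $\Cmax_\lambda=\Cavg_\lambda$ if and only if $\Cavg_\lambda=\max\{C_\A,\lambda C_\B\}$.
\item For almost every $W$, we have $\Rmax=\Ravg$ if and only if $\Ravg=\mathcal T$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:generic}.

\section{Examples and comparison with other models}
\subsection{Channels with and without a gap}

\begin{example}[Rare collisions]\upshape
Let the inputs be binary and $0<\epsilon<1$. The output is $(X,Y)$, except that when $X\neq Y$ it is erased with probability $\epsilon$. The rows are linearly independent. For product inputs, $F_0=H(X)$ and $F_1=(1-\epsilon)H(X,Y)+\epsilon H(X+Y)$, so the uniform input is the only $\lambda$-optimal one for $0<\lambda\le1$. For this input, $g_1(x,y)=(2-\epsilon\mathbf 1\{x\neq y\})\log2$, which is not separable. Hence $\Cmax_\lambda<\Cavg_\lambda$ for all $0<\lambda\le1$, however small $\epsilon$ is.
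\end{example}

\begin{example}[Weak signals]\upshape
Let $x,y\in\{\pm1\}$, let the output be binary, and let $W(1|x,y)=\frac12+\epsilon(x+y)$. Then $C_\A=C_\B=2\epsilon^2+o(\epsilon^2)$, whereas uniform inputs give $I(XY;Z)=4\epsilon^2+o(\epsilon^2)$. So $\Ravg\neq\mathcal T$ for small $\epsilon$. This property survives repeating input letters, adding unused output letters, and small perturbations. By Theorem~\ref{thm:generic}, the channels with $\Rmax\neq\Ravg$ have positive measure whenever all three alphabets have at least two letters.
\end{example}

\begin{example}[Noisy switching]\upshape
Let $\cX=\mathbb Z_q$ and $Z=(X+N,S)$, where the law of $(N,S)$ depends only on $y$. Assume that the rows are distinct. For $W$ and for its transpose, $F_\lambda$ is concave and shift invariant in the law of $X$, so some optimal input has $X$ uniform. All the divergences in Definition~\ref{def:balanced} then depend on $y$ alone. Theorem~\ref{thm:main}(ii) gives $\Rmax=\Ravg$, a noisy analogue of Vanroose's result~\cite{Vanroose88}.
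\end{example}

\subsection{Comparison with related models}
\paragraph{Adversary identification} The byzantine user of \cite{SangwanBDP21} may send any sequence but does not know the other message. Ours knows that message but must send a codeword. Our converses remain true if the decoder may accuse a user, as in \cite{SangwanBDP21}. Suppose that, whenever one message is uniform and the other is chosen with knowledge of it, the decoder either decodes the honest user's message or accuses the other user, with probability at least $1-\epsilon$. An unattributable attack fits this description with either user as the honest one. The only output acceptable in both cases is the correct pair, so the error probability is at most $2\epsilon$. Appendix~\ref{app:main} uses nothing else about the code.

\paragraph{Randomized or cooperating encoders} A private key of negligible rate at one encoder~\cite{Cai14} removes the gap between the two criteria. So do links of negligible rate from a helper who knows both messages~\cite{NoorzadEL16}. By Theorem~\ref{thm:generic}, these resources strictly enlarge the maximal-error region of almost every channel with $\Ravg\neq\mathcal T$.

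\appendices
\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sum}}\label{app:main}
We begin with the converse statements, and deduce Theorem~\ref{thm:main}(ii) at the end.

\subsection{Codes on the boundary}
Give the messages of a code any joint distribution. Let $\bm X,\bm Y,\bm Z$ be the codewords and the output, $\mu_i$ the law of $(X_i,Y_i)$, and $p_e$ the error probability. Put $f=1+p_e\log(N_\A N_\B)$. Fano's inequality and memorylessness give
\begin{equation}\label{eq:fano}
\begin{aligned}
H(M_\A|M_\B)-f&\le I(\bm X;\bm Z|\bm Y)\le\sum_iF_0(\mu_i),\\
H(M_\A,M_\B)-f&\le I(\bm X\bm Y;\bm Z)\le\sum_iF_1(\mu_i).
\end{aligned}
\end{equation}

Fix $0<\lambda\le1$ and suppose that $\Cmax_\lambda=\Cavg_\lambda$. There is then a sequence of codes with vanishing maximal error whose rates tend to a pair with $R_\A+\lambda R_\B=\Cavg_\lambda$. For these codes $f=o(n)$, uniformly over message distributions. Let $\Lambda=\{0,1\}$ if $\lambda<1$, and $\Lambda=\{1\}$ if $\lambda=1$.

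The \emph{honest law} is that of independent uniform messages. Under it, let $P_i=P_{\A,i}\times P_{\B,i}$ be the law of $(X_i,Y_i)$. The gaps in the two right-hand inequalities of \eqref{eq:fano} are then $\tau(\bm Z|\bm Y)$ and $\tau(\bm Z)$, respectively. Since $(1-\lambda)F_0(P_i)+\lambda F_1(P_i)\le\Cavg_\lambda$, we obtain
\begin{equation}\label{eq:tight}
\frac1n\sum_iF_k(P_i)\to R_\A+kR_\B\quad(k\in\Lambda),\qquad\tau(\bm Z)=o(n),\qquad\tau(\bm Z|\bm Y)=o(n)\ \text{ if }\lambda<1.
\end{equation}
Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Then $F_\lambda(P_J)\to\Cavg_\lambda$ in probability. By compactness, the distance from $P_J$ to the set of $\lambda$-optimal inputs tends to zero in probability.

\subsection{A noisy image with almost independent letters}
\begin{defn}
A \emph{probe for $\B$} consists, for each code in the sequence, of channels $\Gamma_1,\dots,\Gamma_n$ from $\cY$ to a fixed finite set $\cV$, with two properties.
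\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item The output $\bm V$ of $\Gamma_1\times\dots\times\Gamma_n$ on the honest input $\bm Y$ satisfies $\tau(\bm V)=o(n)$.
\item The distance from $(P_{\B,J},\Gamma_J)$ to some fixed compact set $\cK$ tends to zero in probability, and for each $(p,\Gamma)\in\cK$ the rows $\Gamma(\cdot|y)$, $y\in\supp p$, are linearly independent.
\end{enumerate}
A probe for $\A$ is defined in the same way.
\end{defn}

\begin{lemma}\label{lem:probe}
Under the hypotheses of Theorem~\ref{thm:main}(i) or of Theorem~\ref{thm:sum}, one of the users has a probe.
\end{lemma}
\begin{proof}
\emph{Case (R1).} By \eqref{eq:tight}, there is a codeword $\bm y$ with $\tau(\bm Z|\bm Y=\bm y)=o(n)$. The channels $\Gamma_i=W(\cdot|\cdot,y_i)$ form a probe for $\A$. For $\cK$, take all pairs $(p,W(\cdot|\cdot,y))$.

\emph{Case (R2).} Put $\Gamma_i(\cdot|y)=Q^{P_i}_y$. Property (P2) holds with $\cK=\{(P_\B,(Q^P_y)_y):P\text{ is $\lambda$-optimal}\}$. Given $\bm Y=\bm y$, the law of $\bm V$ is the product of the marginals of $\bm Z$. Marton's inequality~\cite{Marton86} states that a law $\nu$ on $\cZ^n$ and a product law $\nu'$ can be coupled with expected Hamming distance at most $\sqrt{nD(\nu\|\nu')/2}$. Apply it for each $\bm y$ and average. By \eqref{eq:tight}, this couples $\bm Z$ and $\bm V$ at expected distance $o(n)$. Fano's inequality in each coordinate gives $H(\bm Z|\bm V)=o(n)$, and so $H(\bm V)\ge H(\bm Z)-o(n)$. Since $V_i$ and $Z_i$ have the same law, $\tau(\bm V)\le\tau(\bm Z)+o(n)=o(n)$.

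\emph{Case of linearly independent rows.} Let $u$ be uniform on $\cY$, and let $\delta_y,\delta_z$ denote point masses. There is a linear map $L$ from $\mathbb R^{\cZ}$ to the zero-sum vectors in $\mathbb R^{\cY}$ with $LW_{xy}=\delta_y-u$ for all $x,y$. For small $t>0$, the map $z\mapsto u+tL\delta_z$ is a channel. Apply it to each $Z_i$ to get $V_i$. Whatever $\bm X$ is, $\bm V$ is the image of $\bm Y$ under the memoryless channel $\Gamma(\cdot|y)=(1-t)u+t\delta_y$, whose rows are linearly independent. Data processing gives $\tau(\bm V)\le\tau(\bm Z)=o(n)$.
\end{proof}

From now on we assume that $\B$ has a probe. If $\A$ has one, exchange the roles of the users in the constructions below, keeping $F_k$, $g_k$ and $\Delta_k$ as they are. Every step applies unchanged.

Let $q_i$ be the law of $V_i$. Let $S\subseteq\{1,\dots,n\}$ contain each index with probability $\frac12$, independently of everything else. Under the honest law, let $\alpha_i$ be the posterior of $Y_i$ given $(S,\bm V_S)$. Let $\alpha_i^\circ$ be the posterior of $Y_i$ given $V_i$ alone if $i\in S$, and let $\alpha_i^\circ=P_{\B,i}$ otherwise.

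\begin{lemma}\label{lem:posterior}
$\sum_i\E\|\alpha_i-\alpha_i^\circ\|=o(n)$.
\end{lemma}
\begin{proof}
Let $\pi_i$ be the posterior of $Y_i$ given $(S\setminus\{i\},\bm V_{S\setminus\{i\}})$. Let $\varphi_i(t)$ be the average of $I(V_i;\bm V_{S'})$ over sets $S'$ that contain each index other than $i$ independently with probability $t$. This function is nondecreasing. Order the coordinates by independent uniform times in $[0,1]$ and apply the chain rule. This gives $\tau(\bm V)=\sum_i\int_0^1\varphi_i(t)\,dt$. Hence
\[
\sum_i\E D(\pi_i\Gamma_i\|q_i)=\sum_i\varphi_i(1/2)\le2\tau(\bm V)=o(n),
\]
and Pinsker's inequality yields $\sum_i\E\|(\pi_i-P_{\B,i})\Gamma_i\|=o(n)$.

We claim that $\sum_i\E\|\pi_i-P_{\B,i}\|=o(n)$. Otherwise, along a subsequence, a positive fraction of these terms stay above some $c>0$. Among them we can choose indices $i=i_n$ such that $\E\|(\pi_i-P_{\B,i})\Gamma_i\|\to0$ and, along a further subsequence, $(P_{\B,i},\Gamma_i)\to(p,\Gamma)\in\cK$. Since $\E\pi_i=P_{\B,i}$, the expected mass of $\pi_i$ outside $\supp p$ tends to zero. The map $\Gamma$ is injective on vectors supported in $\supp p$. So $\E\|\pi_i-P_{\B,i}\|\to0$, a contradiction.

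If $i\notin S$, then $\alpha_i-\alpha_i^\circ=\pi_i-P_{\B,i}$. If $i\in S$, then $\alpha_i$ and $\alpha_i^\circ$ are the conditional laws given $V_i$ under $\nu(y,v)=\pi_i(y)\Gamma_i(v|y)$ and $\nu'(y,v)=P_{\B,i}(y)\Gamma_i(v|y)$. The triangle inequality gives
\[
\sum_v\nu(v)\|\nu(\cdot|v)-\nu'(\cdot|v)\|\le2\|\nu-\nu'\|=2\|\pi_i-P_{\B,i}\|.
\]
The lemma follows from the claim.
\end{proof}

\subsection{The attack}
The next lemma supplies independent directions for the tilt.

\begin{lemma}\label{lem:gauss}
Let $\bm U$ take finitely many values in $\mathbb R^d$, and let $\bm\zeta$ be an independent standard Gaussian vector. There is a standard Gaussian vector $\bm G$, jointly distributed with $\bm U$, such that
\[
\E\langle\bm U,\bm G\rangle=2I(\bm U;\bm U+\bm\zeta)\ge\E\big|\bm U-\E[\bm U|\bm U+\bm\zeta]\big|^2.
\]
\end{lemma}
\begin{proof}
Let $\bm\beta_t$ be a standard Brownian motion independent of $\bm U$, and put $\bm\omega_t=t\bm U+\bm\beta_t$. Let $\bm a_t=\E[\bm U|\bm\omega_s,s\le t]=\E[\bm U|\bm\omega_t]$ and $m(t)=\E|\bm U-\bm a_t|^2$. The innovations theorem~\cite{FujisakiKK72} states that $\bm\omega_t-\int_0^t\bm a_s\,ds$ is a standard Brownian motion. Its value at $t=1$ is
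\[
\bm G=\bm\beta_1+\int_0^1(\bm U-\bm a_t)\,dt.
\]
Thus $\E\langle\bm U,\bm G\rangle=\int_0^1m(t)\,dt$. By the I-MMSE formula~\cite{GuoSV05}, this integral equals $2I(\bm U;\bm\omega_1)$. It is at least $m(1)$ because $m$ is nonincreasing.
\end{proof}

For $k\in\Lambda$ and $x\in\supp P_{\A,i}$, define
\begin{equation}\label{eq:w}
w^k_i(x)=\sum_{y\in\supp P_{\B,i}}P_{\B,i}(y)\,g^{P_i}_k(x,y)\,\big(\Gamma_i(\cdot|y)-q_i\big)\in\mathbb R^{\cV},\qquad\bm U^k=\big(w^k_i(X_i)\big)_{i=1}^n.
\end{equation}
By \eqref{eq:gbound} and the boundedness of $p\log^2p$ on $[0,1]$, we have $\E|\bm U^k|^2=O(n)$.

\begin{lemma}\label{lem:attack}
For each $k\in\Lambda$, $I(\bm U^k;\bm U^k+\bm\zeta)=o(n)$.
\end{lemma}
\begin{proof}
Write $\bm U=\bm U^k$ and $\sigma=I(\bm U;\bm U+\bm\zeta)$, and fix $\rho>0$. Let $p_i=p_i(\cdot|V^{i-1})$ be the honest conditional law of $V_i$ given the earlier letters. Starting from a uniform $M_\A$, proceed as follows.
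\begin{enumerate}[label=\emph{Step \arabic*:},leftmargin=*]
\item Draw $\bm G=(G_i(v))_{i,v}$ conditionally on $\bm U$, as in Lemma~\ref{lem:gauss}. Let $\xi_i(v)$ be $-\rho G_i(v)$ clipped to $[-\frac12,\frac12]$.
\item For $i=1,\dots,n$, draw $V_i$ from the distribution $v\mapsto p_i(v)\big(1+\xi_i(v)-\langle p_i,\xi_i\rangle\big)$.
\item Draw $S$ independently. Draw $M_\B$ from its honest posterior given $(S,\bm V_S)$.
\end{enumerate}

\emph{The attack is unattributable.} Unconditionally, the vectors $\xi_i$ are independent and have mean zero. The letters $V^{i-1}$ depend only on $\xi_1,\dots,\xi_{i-1}$ and on fresh randomness. So the conditional law of $V_i$ given $V^{i-1}$ is $p_i$. Thus $(S,\bm V)$ has its honest law, and $M_\B$ is uniform.

\emph{Loss of entropy.} Bounding divergence by $\chi^2$ divergence, and using the independence of $\xi_i$ and $p_i$,
\begin{equation}\label{eq:cost}
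I(M_\A;M_\B)\le I(\bm G;\bm V)=\sum_iI(\bm G;V_i|V^{i-1})\le\sum_i\E\sum_vp_i(v)\xi_i(v)^2\le\rho^2n.
\end{equation}

\emph{Loss of mutual information.} Under the attack, $(X_i,Y_i)$ has law $\mu_i(x,y)=\E[\mathbf 1\{X_i=x\}\alpha_i(y)]$. Replace $\alpha_i$ by $\alpha_i^\circ$, and then replace $p_i$ by $q_i$ in the draw of $V_i$. The result is the distribution
\[
\mu_i^\circ(x,y)=P_i(x,y)+\tfrac12P_{\B,i}(y)\,\E\big[\mathbf 1\{X_i=x\}\langle\Gamma_i(\cdot|y)-q_i,\xi_i\rangle\big].
\]
The distribution in Step 2 is $3$-Lipschitz in $p_i$, so $\|\mu_i-\mu_i^\circ\|\le\E\|\alpha_i-\alpha_i^\circ\|+3\E\|p_i-q_i\|$. Both expectations involve only $(S,\bm V)$, and hence take their honest values. Also, $\sum_i\E D(p_i\|q_i)=\tau(\bm V)$. Lemma~\ref{lem:posterior}, (P1) and Pinsker's inequality now give $\sum_i\|\mu_i-\mu_i^\circ\|=o(n)$.

The function $F_k$ is uniformly continuous, and $\supp\mu_i^\circ\subseteq\supp P_i$. So \eqref{eq:tangent} and \eqref{eq:w} give
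\begin{equation}\label{eq:gain}
\sum_iF_k(\mu_i)\le\sum_i\E_{\mu_i^\circ}g^{P_i}_k+o(n)=\sum_iF_k(P_i)+\tfrac12\E\langle\bm U,\bm\xi\rangle+o(n).
\end{equation}
Clipping changes a number $t$ by at most $t^2/2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:gauss}, $\frac12\E\langle\bm U,\bm\xi\rangle\le-\rho\sigma+K\rho^2n$, where $K$ depends only on the alphabets.

\emph{Conclusion.} Under the attack, the entropy in the line of \eqref{eq:fano} containing $F_k$ equals $\log N_\A+k\log N_\B-I(M_\A;M_\B)$. Combining \eqref{eq:fano}, \eqref{eq:tight}, \eqref{eq:cost} and \eqref{eq:gain}, we get
\[
-\rho^2n\le-\rho\sigma+K\rho^2n+o(n).
\]
Thus $\limsup\sigma/n\le(K+1)\rho$, and $\rho$ was arbitrary.
\end{proof}

\subsection{Extracting a balanced input}
Return to the honest law. Let $\Theta=(\bm U^k+\bm\zeta^k)_{k\in\Lambda}$, with independent standard Gaussian noise vectors. By Lemmas~\ref{lem:gauss} and~\ref{lem:attack},
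\begin{equation}\label{eq:theta}
I(M_\A;\Theta)=o(n),\qquad\E\big|\bm U^k-\E[\bm U^k|\Theta]\big|^2=o(n)\quad(k\in\Lambda).
\end{equation}
Given $\Theta=\theta$, the messages are still independent. Let $P_{i,\theta}=P_{\A,i,\theta}\times P_{\B,i}$ be the conditional law of $(X_i,Y_i)$. Applying \eqref{eq:fano} for each $\theta$ and averaging gives $\E F_k(P_{J,\Theta})\ge R_\A+kR_\B-o(1)$. Since $\E P_{i,\Theta}=P_i$, it follows from \eqref{eq:tangent} and \eqref{eq:tight} that
\[
\E\Delta_k(P_{J,\Theta},P_J)=\E F_k(P_J)-\E F_k(P_{J,\Theta})\to0\qquad(k\in\Lambda).
\]
Hence the following nonnegative functions of $(i,\theta)$ tend to zero in probability when evaluated at $(J,\Theta)$:
\begin{enumerate}[label=(\alph*)]
\item $\Cavg_\lambda-F_\lambda(P_{i,\theta})$;
\item $\Delta_k(P_{i,\theta},P_i)$, for $k\in\Lambda$;
\item the total variance of the vector $w^k_i(X)$ when $X\sim P_{\A,i,\theta}$, for $k\in\Lambda$, by \eqref{eq:theta};
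\item the distance from $(P_{\B,i},\Gamma_i)$ to $\cK$.
\end{enumerate}
By Markov's inequality, $P_{\A,J,\Theta}\le2|\cX|P_{\A,J}$ holds entrywise with probability at least $\frac12$. We may therefore choose $(i,\theta)=(i_n,\theta_n)$ so that this domination holds and (a)--(d) tend to zero. Pass to a subsequence on which $P_{i,\theta}\to P=P_\A\times P_\B$ and $\Gamma_i\to\Gamma$. By (a), $P$ is $\lambda$-optimal. By (d), $(P_\B,\Gamma)\in\cK$.

Fix $k\in\Lambda$. If $k=1$, then (b) gives $Q^{P_i}\to Q^P$. If $k=0$, it gives $Q^{P_i}_y\to Q^P_y$ for $y\in\supp P_\B$. On $\supp P$, the row $W_{xy}$ is absolutely continuous with respect to these limits, so $g^{P_i}_k\to g^P_k$ there. For $x\in\supp P_\A$, the domination keeps $P_{\A,i}(x)$ away from zero. By \eqref{eq:gbound}, the terms of \eqref{eq:w} with $y\notin\supp P_\B$ therefore vanish in the limit, and
\[
w^k_i(x)\to\sum_{y\in\supp P_\B}P_\B(y)\,g^P_k(x,y)\,\big(\Gamma(\cdot|y)-P_\B\Gamma\big).
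\]
By (c), this limit is the same for all $x\in\supp P_\A$.

Take $x,x'\in\supp P_\A$. Put $h(y)=g^P_k(x,y)-g^P_k(x',y)$, and let $\bar h$ be its mean under $P_\B$. Subtracting the two limits gives
\[
\sum_{y\in\supp P_\B}P_\B(y)\,(h(y)-\bar h)\,\Gamma(\cdot|y)=0.
\]
These rows of $\Gamma$ are linearly independent, so $h$ is constant. Thus $g^P_k$ is separable for every $k\in\Lambda$. For $\lambda<1$, this is Theorem~\ref{thm:main}(i). For $\lambda=1$, together with \eqref{eq:flat}, it is Theorem~\ref{thm:sum}.

\subsection{Achievability}
Let $P$ be balanced and $\lambda$-optimal, and let $\mu\in\Pi(P_\A,P_\B)$. For any conditional distribution $\kappa$, nonnegativity of divergence gives $I(U;V)\ge\E\log[\kappa(U|V)/P_U(U)]$. Taking for $\kappa$ the posteriors under $P$, we get
\[
I_\mu(X;YZ)\ge\E_\mu\log\frac{W(Z|X,Y)}{Q^P_Y(Z)}=\E_\mu g^P_0,\qquad
I_\mu(Y;Z)\ge\E_\mu\log\frac{Q^P_Y(Z)}{Q^P(Z)}=\E_\mu(g^P_1-g^P_0).
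\]
By separability, the right-hand sides do not depend on $\mu$. They equal $F_0(P)$ and $F_1(P)-F_0(P)$. By Theorem~\ref{thm:inner}, this rate pair lies in $\Rmax$. Its weighted sum is $F_\lambda(P)=\Cavg_\lambda$, which proves Theorem~\ref{thm:main}(ii).\hfill$\square$

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}
Call the two minima $a^*$ and $b^*$. Taking $\mu$ to be the product input shows that $a^*\le C_\A$ and $b^*\le C_\B$, so the claim is clear if either is zero. Otherwise, fix $\delta>0$ and rates $0<R_\A<a^*-2\delta$ and $0<R_\B<b^*-2\delta$. In this appendix, information quantities refer to joint types.

\emph{Parameters.} We have $R_\A<H(P_\A)$ and $R_\B<H(P_\B)$. Choose $\gamma\in(0,\frac12)$ such that $R_\A+h_2(\gamma)+\gamma\log|\cX|<H(P_\A)$, where $h_2$ is the binary entropy, and likewise for $\B$. Let $d_0>0$ be the least $\ell_1$ distance between two rows of $W$. Fix codeword types that tend to $P_\A$ and $P_\B$. By continuity and compactness, there is an $\eta>0$ with $4\sqrt\eta<\gamma d_0$ such that, for large $n$, every joint type with these input marginals satisfies
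\begin{equation}\label{eq:cand}
D(P_{XYZ}\|P_{XY}W)\le\eta\quad\Longrightarrow\quad I(X;YZ)\ge R_\A+\delta\ \text{ and }\ I(Y;Z)\ge R_\B+\delta.
\end{equation}
Finally, put $\epsilon=\min\{\eta,\delta\}/4$.

\emph{Encoding.} Draw $\lceil e^{nR_\A}\rceil$ and $\lceil e^{nR_\B}\rceil$ codewords independently and uniformly from the two type classes. As in the codebook lemmas of \cite{CsiszarN88,SangwanBDP21}, we require that, for all sequences $\bm x,\bm y,\tilde{\bm y}$ and all joint types,
\begin{equation}\label{eq:count}
\begin{aligned}
\big|\{m:(\bm x,\bm y,\bm y_m)\text{ has type }P_{XY\tilde Y}\}\big|&\le\exp\big\{n\big([R_\B-I(\tilde Y;XY)]^++\epsilon\big)\big\},\\
\big|\{m:(\bm x,\bm y,\tilde{\bm y},\bm x_m)\text{ has type }P_{XY\tilde Y\tilde X}\}\big|&\le\exp\big\{n\big([R_\A-I(\tilde X;XY\tilde Y)]^++\epsilon\big)\big\}.
\end{aligned}
\end{equation}
Each count is binomial. If $t$ denotes its bound in \eqref{eq:count}, its mean is at most $te^{-n\epsilon}$ times a polynomial in $n$, and hence at most $t/e^2$ for large $n$. So the bound fails with probability at most $e^{-t}\le\exp(-e^{n\epsilon})$. There are only exponentially many conditions, so all hold with probability tending to one.

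By the choice of $\gamma$, the expected fraction of codewords within Hamming distance $\gamma n$ of another codeword of the same user tends to zero. Fix codebooks that satisfy \eqref{eq:count} and in which these fractions are below one half, and delete those codewords. This preserves \eqref{eq:count} and the limiting rates.

\emph{Decoding.} Given $\bm z$, a codeword pair $(\bm x,\bm y)$ is a \emph{candidate} if $D(P_{XYZ}\|P_{XY}W)\le\eta$. A candidate \emph{survives} if $I(\tilde X\tilde Y;Z|XY)\le\eta$ for every candidate $(\tilde{\bm x},\tilde{\bm y})$. The decoder outputs the survivor, if there is one.

There cannot be two survivors. Suppose that $(\bm x,\bm y)$ and $(\tilde{\bm x},\tilde{\bm y})$ both survive. Then
\[
D(P_{XY\tilde X\tilde YZ}\|P_{XY\tilde X\tilde Y}W_{XY})=D(P_{XYZ}\|P_{XY}W)+I(\tilde X\tilde Y;Z|XY)\le2\eta,
\]
and the same bound holds with $W_{\tilde X\tilde Y}$ in place of $W_{XY}$. Pinsker's inequality and the triangle inequality give
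\[
\sum_{x,y,\tilde x,\tilde y}P_{XY\tilde X\tilde Y}(x,y,\tilde x,\tilde y)\,\|W_{xy}-W_{\tilde x\tilde y}\|\le4\sqrt\eta<\gamma d_0.
\]
The two pairs therefore differ in fewer than $\gamma n$ positions, so they are equal.

\emph{Error probability.} Fix any transmitted pair $(\bm x,\bm y)$. It fails to be a candidate with probability at most $e^{-n\eta+O(\log n)}$. If it is a candidate but does not survive, then some candidate $(\tilde{\bm x},\tilde{\bm y})$ produces a joint type with $u+v>\eta$, where
\[
u=I(\tilde Y;Z|XY),\qquad v=I(\tilde X;Z|XY\tilde Y).
\]
Fix such a type. For a given rival pair, the output produces this type with probability at most $e^{-n(u+v)+O(\log n)}$. The number of relevant rival pairs is at most the product of the two bounds in \eqref{eq:count}. Applying \eqref{eq:cand} to the rival gives
\begin{align*}
[R_\B-I(\tilde Y;XY)]^+-u&=\max\{-u,\,R_\B-I(\tilde Y;XYZ)\}\le-\min\{u,\delta\},\\
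[R_\A-I(\tilde X;XY\tilde Y)]^+-v&=\max\{-v,\,R_\A-I(\tilde X;XY\tilde YZ)\}\le-\min\{v,\delta\}.
\end{align*}
The right-hand sides sum to at most $-\min\{\eta,\delta\}=-4\epsilon$. There are polynomially many types, so the error probability is at most $e^{-2n\epsilon+O(\log n)}$, uniformly over the transmitted pair.\hfill$\square$

\section{Proof of Theorem~\ref{thm:generic}}\label{app:generic}
We may assume that $d=|\cZ|-1\ge1$. After discarding a null set, we consider only channels with positive entries and distinct rows. Call a product input \emph{two-sided} if both marginals have at least two letters in their supports. We drop the superscript $P$ and put $T_y(z)=Q(z)^\lambda Q_y(z)^{1-\lambda}$, so that $g_\lambda(x,y)=D(W_{xy}\|T_y)$.

\begin{lemma}\label{lem:rank}
Fix $0<\lambda<1$. For almost every $W$ and every two-sided $\lambda$-optimal input, the distributions $Q_y$, $y\in\supp P_\B$, are linearly independent.
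\end{lemma}
\begin{proof}
For each $P$, the quantity $F_\lambda(P)$ is a smooth convex function of $W$. So $\Cavg_\lambda$ is convex in $W$, and hence differentiable almost everywhere. At a point of differentiability, all $\lambda$-optimal inputs give the same gradient, since each gives a subgradient. The component of this gradient for the row $W_{xy}$ is $P(x,y)\log(W_{xy}/T_y)$, modulo constant vectors.

Suppose that $\sum_yr(y)Q_y=0$ for some nonzero $r$ supported in $\supp P_\B$. Then $\sum_yr(y)=0$. For small $|s|$, the input $P_\A\times(P_\B+sr)$ has the same $Q$ and $Q_y$ as $P$. By \eqref{eq:tangent}, its value of $F_\lambda$ is affine in $s$, so it is also optimal. Equality of the gradients forces $W_{xy}\propto T_y$ whenever $r(y)\neq0$ and $x\in\supp P_\A$. Two rows then coincide, a contradiction.
\end{proof}

\begin{lemma}\label{lem:null}
Fix $0<\lambda\le1$. For almost every $W$, no two-sided input has $g_\lambda$ constant on its support.
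\end{lemma}
\begin{proof}
Fix the supports, of sizes $a,b\ge2$. Only the corresponding $ab$ rows matter, and they range over a set of dimension $abd$. Treat the $Q_y$ as free variables in the open simplex, and put $Q=\sum_yP_\B(y)Q_y$. The property in question says that, for some $c$,
\begin{equation}\label{eq:system}
D(W_{xy}\|T_y)=c\quad\text{for all }x,y,\qquad\sum_xP_\A(x)W_{xy}=Q_y\quad\text{for all }y.
\end{equation}

\emph{Case $a\ge3$.} We show that, at every solution, the Jacobian of these $ab+bd$ equations with respect to the rows has full rank. Otherwise, for some $y$, there are scalars $\nu_x$ and a vector $\psi\in\mathbb R^{\cZ}$ such that
\[
\nu_x\log(W_{xy}/T_y)+P_\A(x)\psi\quad\text{is a constant vector for every }x,
\]
where either $\psi$ is nonconstant or some $\nu_x$ is nonzero.

If $\psi$ is constant, then some $W_{xy}$ is proportional to $T_y$. That row is the unique minimizer of $D(\cdot\|T_y)$, so all $a$ rows coincide by \eqref{eq:system}. If $\psi$ is nonconstant, then every $\nu_x$ is nonzero, and all $a$ rows lie on the curve $p_s\propto T_ye^{s\psi}$. The derivative of $D(p_s\|T_y)$ is $s\,\mathrm{Var}_{p_s}(\psi)$, so the value $c$ is taken at most twice on this curve. Both alternatives contradict the distinctness of three rows.

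The solutions $(W,(Q_y)_y,P_\A,P_\B,c)$ therefore form a manifold of dimension
\[
(abd+bd+a+b-1)-(ab+bd)=abd-(a-1)(b-1)<abd.
\]
Its projection onto the rows is a null set.

\emph{Case $a=2$.} For each $y$, the two rows lie on a line through $Q_y$, on opposite sides of $Q_y$. Let $e_y$ be the zero-sum unit vector pointing from the first row to the second. Put $f_y(s)=D(Q_y+se_y\|T_y)$. This function is strictly convex, and
\[
f_y(0)=\lambda D(Q_y\|Q),\qquad f_y'(0)=\lambda\langle e_y,\log(Q_y/Q)\rangle.
\]
The parameters $((Q_y)_y,P_\B,(e_y)_y,c)$ range over a manifold of dimension $bd+(b-1)+b(d-1)+1=2bd$. Consider the open subset on which, for every $y$, the equation $f_y(s)=c$ has roots $s_y^-<0<s_y^+$ with $Q_y+s_y^\pm e_y$ in the open simplex. These roots are simple, so they are analytic in the parameters.

The rows of any solution of \eqref{eq:system} are the points $Q_y+s_y^\pm e_y$ for such a parameter. The second equation in \eqref{eq:system} then forces $s_y^+/s_y^-$ to be the same for all $y$. A smooth map between manifolds of equal dimension preserves null sets. It thus suffices to show that, for two fixed letters $y=1,2$, the equation
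\begin{equation}\label{eq:ratio}
s_1^+/s_1^-=s_2^+/s_2^-
\end{equation}
holds only on a null set of parameters.

The difference $f_1(0)-f_2(0)$ is analytic on the connected set of all $((Q_y)_y,P_\B)$. It is nonzero when $Q_1\neq Q_2$ and $P_\B$ is close to the point mass at $1$. So it is nonzero almost everywhere. Also, $Q_y\neq Q$ almost everywhere, and then $f_y'(0)\neq0$ for almost every $e_y$.

Fix all parameters other than $c$ with these properties, and suppose without loss of generality that $f_1(0)>f_2(0)$. The values of $c$ for which the four roots in \eqref{eq:ratio} exist form an interval which, if nonempty, has left endpoint $f_1(0)$. As $c$ decreases to this endpoint, exactly one of $s_1^\pm$ tends to zero, because $f_1'(0)\neq0$. Neither of $s_2^\pm$ does. The two sides of \eqref{eq:ratio} are therefore different analytic functions of $c$, and they agree at only countably many points. Fubini's theorem completes the proof.
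\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The ``if'' statements follow from $\mathcal T\subseteq\Rmax\subseteq\Ravg$.

For (i), suppose that $\Cavg_\lambda>\max\{C_\A,\lambda C_\B\}$. If $P_\B$ is a point mass then $F_\lambda(P)\le C_\A$, and if $P_\A$ is a point mass then $F_\lambda(P)\le\lambda C_\B$. So every $\lambda$-optimal input is two-sided. If $\lambda<1$, Lemma~\ref{lem:rank} gives (R2) outside a null set. If $\lambda=1$ and $|\cZ|\ge|\cX||\cY|$, the rows are linearly independent outside a null set. By Theorem~\ref{thm:main}(i) with \eqref{eq:flat}, or by Theorem~\ref{thm:sum}, the equality $\Cmax_\lambda=\Cavg_\lambda$ would give a two-sided input with $g_\lambda$ constant on its support. Lemma~\ref{lem:null} excludes this for almost every $W$.

For (ii), discard the null sets of (i) for all rational $\lambda\in(0,1)$, both for $W$ and for its transpose. If $\Ravg\neq\mathcal T$, then some weighted sum rate is larger on $\Ravg$ than on $\mathcal T$. By continuity, the weights may be taken positive and unequal, with a rational ratio. Part (i), applied to $W$ or to its transpose, gives $\Rmax\neq\Ravg$.
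\end{proof}

\begin{thebibliography}{00}
\bibitem{Ahlswede71} R. Ahlswede, ``Multi-way communication channels,'' in Proc. 2nd International Symposium on Information Theory, Tsahkadsor, 1971.
\bibitem{Liao72} H. Liao, ``Multiple access channels,'' Ph.D. thesis, University of Hawaii, 1972.
\bibitem{Dueck78} G. Dueck, ``Maximal error capacity regions are smaller than average error capacity regions for multi-user channels,'' {\em Problems of Control and Information Theory}, 7(1):11--19, 1978.
\bibitem{Vanroose88} P. Vanroose, ``Code construction for the noiseless binary switching multiple-access channel,'' {\em IEEE Trans. Inform. Theory}, 34(5), 1988.
\bibitem{AhlswedeC02} R. Ahlswede and N. Cai, ``Seminoisy deterministic multiple-access channels: coding theorems for list codes and codes with feedback,'' {\em IEEE Trans. Inform. Theory}, 48(8), 2002.
\bibitem{Kosut20} O. Kosut, ``A second-order converse bound for the multiple-access channel via wringing dependence,'' arXiv:2007.15664, 2020.
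\bibitem{SangwanBDP21} N. Sangwan, M. Bakshi, B. K. Dey, and V. M. Prabhakaran, ``Communication with adversary identification in byzantine multiple access channels,'' arXiv:2105.03380, 2021.
\bibitem{UrbankeL98} R. Urbanke and Q. Li, ``The zero-error capacity region of the 2-user synchronous BAC is strictly smaller than its Shannon capacity region,'' in Proc. IEEE Information Theory Workshop, 1998.
\bibitem{AustrinKKN18} P. Austrin, P. Kaski, M. Koivisto, and J. Nederlof, ``Sharper upper bounds for unbalanced uniquely decodable code pairs,'' {\em IEEE Trans. Inform. Theory}, 64(2):1368--1373, 2018.
\bibitem{Zhang26} R. Zhang, ``Improved upper bound for Lindstr\"om's unique-sum problem,'' arXiv:2608.05762, 2026.
\bibitem{Yu26} L. Yu, ``A continuous projection converse and a weighted construction for uniquely decodable code pairs,'' arXiv:2609.33625, 2026.
\bibitem{NoorzadEL18} P. Noorzad, M. Effros, and M. Langberg, ``The unbounded benefit of encoder cooperation for the $k$-user MAC,'' {\em IEEE Trans. Inform. Theory}, 64(5), 2018.
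\bibitem{CsiszarK81} I. Csisz\'ar and J. K\"orner, ``On the capacity of the arbitrarily varying channel for maximum probability of error,'' {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 57:87--101, 1981.
\bibitem{CsiszarN88} I. Csisz\'ar and P. Narayan, ``The capacity of the arbitrarily varying channel revisited: positivity, constraints,'' {\em IEEE Trans. Inform. Theory}, 34(2):181--193, 1988.
\bibitem{ShamaiV97} S. Shamai and S. Verd\'u, ``The empirical distribution of good codes,'' {\em IEEE Trans. Inform. Theory}, 43(3):836--846, 1997.
\bibitem{PolyanskiyW16} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' {\em IEEE Trans. Inform. Theory}, 62(7), 2016.
\bibitem{Montanari08} A. Montanari, ``Estimating random variables from random sparse observations,'' {\em European Trans. Telecommunications}, 19(4), 2008.
\bibitem{Cai14} N. Cai, ``The maximum error probability criterion, random encoder, and feedback, in multiple input channels,'' {\em Entropy}, 16(3), 2014.
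\bibitem{NoorzadEL16} P. Noorzad, M. Effros, and M. Langberg, ``Can negligible cooperation increase network reliability?'' arXiv:1601.05769, 2016.
\bibitem{Marton86} K. Marton, ``A simple proof of the blowing-up lemma,'' {\em IEEE Trans. Inform. Theory}, 32(3):445--446, 1986.
\bibitem{FujisakiKK72} M. Fujisaki, G. Kallianpur, and H. Kunita, ``Stochastic differential equations for the non linear filtering problem,'' {\em Osaka J. Math.}, 9:19--40, 1972.
\bibitem{GuoSV05} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' {\em IEEE Trans. Inform. Theory}, 51(4):1261--1282, 2005.
\end{thebibliography}
\end{document}
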